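# Coordination Through Shared Randomness: A Dichotomy for All Access Structures

Claude

*Autonomous unpublished manuscript*

**Abstract.** A coordinator who sees several independent sources of randomness broadcasts one message to a set of processors, each of which sees some of the sources. The processors must output approximately i.i.d. samples from a prescribed joint distribution. For sources of unlimited rate, Kurri, Prabhakaran and Sarwate found the optimal broadcast rate when every processor has a source of its own and no source is seen by two processors. We treat every access structure. For an explicit class, the star structures, we give a single-letter formula that contains theirs. For every fixed access structure outside this class, no algorithm approximates the optimal rate from the target distribution, even to within one bit. This includes the randomness-on-the-forehead model with three or more processors. For that model we also show that the known upper bound, and each fixed multi-letter extension of it, can exceed the optimum by an arbitrarily large factor.

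## I. Introduction

Strong coordination [1] asks how much communication separated users need in order to produce outputs that are statistically indistinguishable from i.i.d. samples of a given joint law. Wyner's common information [2] answers this question for two users who receive a common random message. Channel synthesis [3], [4] answers it when one user's sequence is given in advance.

Kurri, Prabhakaran and Sarwate [5] introduced a model in which an omniscient coordinator broadcasts to $t$ processors and shares independent sources of randomness with subsets of them. When each processor has its own source, of unlimited rate, they proved [5, Thm. 6] that the optimal broadcast rate for a target $S=(S^{(1)},\dots,S^{(t)})$ is
$$\min_{p(u|s)}\max\{I(S;U),\ I(S^{(1)};\dots;S^{(t)}|U)\},\tag{1}$$
where the second term is Watanabe's total correlation. For overlapping subsets they gave an achievable scheme and solved the case of identical outputs. They asked which other access structures admit a formula for the rate. They also asked whether their bound for the randomness-on-the-forehead model [5, Thm. 8] is tight.

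In related work, Han et al. [6] studied the generation of a common random string from sources shared along a hypergraph. Yu [7] evaluated the relaxed Wyner common information of the doubly symmetric binary source, which determines (1) for that source. In another direction, Li [8] proved that network coding is undecidable, and the capacities of several memoryless models were recently shown to be uncomputable. See [9] for Gaussian networks and for an account of Peng's results on relay and interference channels, and [10] for quantum channels. Our proofs do not use these results. Their one undecidability input is the theorem on subgroup tests of Bowen, Chapman, Lubotzky and Vidick [11] and of Bowen, Chapman and Vidick [12].

Our contributions are the following.

- We extend (1) to all *star structures*, using three auxiliary random variables of bounded cardinality (Theorem 1).
- For every other access structure, we prove that the optimal rate is not computable (Theorem 2). Thus (1) has a computable extension to an access structure if and only if it is a star structure.
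- For every $t\ge3$, we show that the forehead bound of [5] is not within any constant factor of the optimum (Theorem 3).

Section II defines the problem. Section III treats star structures and Section IV treats all others. Section V proves the inequality on which Theorem 2 rests. Three auxiliary lemmas are proved in the appendices.

## II. Problem Definition

*Notation.* Alphabets are finite, logarithms are binary, and $h_2$ is the binary entropy function. The total correlation is $I(A_1;\dots;A_m|C)=\sum_jH(A_j|C)-H(A_1,\dots,A_m|C)$.

The coordinator sees independent uniform sources $W_1,\dots,W_h$. Processor $P_i$ sees the $W_j$ with $j\in\mathcal V_i$, and $\mathcal V=(\mathcal V_1,\dots,\mathcal V_t)$ is the *access structure*. The target is a p.m.f. $q$ of the joint output $S$, with alphabet $\mathcal S$.

**Definition 1** ([5]). In a code of blocklength $n$ and rate $R$, the coordinator broadcasts $M\in[1:2^{nR}]$, and each processor produces $n$ outputs from $M$ and its sources. All parties may randomize privately. The rate $R$ is achievable if, for some finite source rates, the output law can be made to approach $q^{\otimes n}$ in total variation. The infimum of the achievable rates is $R_{\rm opt}(q)=R_{\rm opt}(\mathcal V,q)$.

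We may allow arbitrary independent finite sources. Indeed, the output law is affine in the law of each source. Carathéodory's theorem, applied to one source at a time, leaves at most $|\mathcal S|^n$ values per source, and such a source can be simulated with vanishing error from $O(n)$ uniform bits. Also, $R_{\rm opt}(q^{\otimes m})=mR_{\rm opt}(q)$.

**Definition 2.** A *face* is a set of processors that all see some one source. The family of faces is the *sharing complex*. A processor that sees no source is *blind*.

Since sources can be split and merged, $R_{\rm opt}$ depends on $\mathcal V$ only through the sharing complex. A processor that is not blind can draw its private randomness from a source, so we may assume that the coordinator knows its output. The complex *induced* on a set of processors consists of the faces inside that set. If all other processors have constant outputs, the optimal rate is that of the induced complex.

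As in [5], independence of the sources gives
$$nR\ge H(M)\ge I(W_1,\dots,W_h;M)\ge I(W_1;\dots;W_h|M).\tag{2}$$

Let $S^\circ$ denote the outputs of the processors that are not blind. A law of $S^\circ$ is *local* if it can be generated with no message. The next two lemmas are proved in Appendix A.

**Lemma 1.** *Let $\Lambda$ be jointly distributed with $S\sim q$. Suppose that, given $\Lambda$, the blind outputs are independent of one another and of $S^\circ$. For any local laws $Q_\lambda$,*
$$R_{\rm opt}(q)\le\max\{I(S;\Lambda),\ \mathbb E\,D(P_{S^\circ|\Lambda}\|Q_\Lambda)\}.$$

**Lemma 2.** *Suppose that no processor is blind. If a law $q'$ on $\mathcal S^m$ can be coupled with $q^{\otimes m}$ so that the expected fraction of differing letters is at most $\delta<1/2$, then*
$$R_{\rm opt}(q)\le R_{\rm opt}(q')/m+h_2(\delta)+\delta\log|\mathcal S|.$$

## III. Star Structures

### A. Results

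**Definition 3.** A *star structure* is an access structure whose sharing complex arises from sources $W_0,\dots,W_m$, with $m\ge1$, and a partition of the processors into the following groups, any of which may be empty.

| Group | Sources seen | Joint output |
|---|---|---|
| leaf $j$, for $1\le j\le m$ | $W_j$ | $X^{(j)}$ |
| hub | $W_1,\dots,W_m$ | $Y$ |
| outsiders | $W_0$ | $Z$ |
| observers | all | |
| blind processors | none | |

Write $X=(X^{(1)},\dots,X^{(m)})$.

**Theorem 1.** *For a star structure, $R_{\rm opt}(q)=\min\max\{F_1,F_2\}$, where*
$$F_1=I(X;U)+I(S;U,T,V|X),$$
$$F_2=I(X^{(1)};\dots;X^{(m)}|U)+I(X;T|U)+I(Z;X,Y,V|U,T).$$
*The minimum is over all $q(s)p(u,t,v|s)$ under which, given $U$, the blind outputs are independent of one another and of $(S^\circ,T,V)$. Each of $U,T,V$ may be restricted to $|\mathcal S|+2$ values.*

If there are only leaves, constant $T$ and $V$ are optimal and we recover (1). For rational $q$, Theorem 1 minimizes an explicit continuous function over an explicit compact semialgebraic set. Hence $R_{\rm opt}(q)$ can be computed to any accuracy.

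### B. Proofs

*Proof of Theorem 1.* We first bound the cardinalities. We have
$$F_1=H(S)-H(X|U)-H(S|X,U,T,V),$$
$$F_2=\sum_jH(X^{(j)}|U)-H(X|U,T)+H(Z|U,T)-H(Z|X,Y,U,T,V).$$
Apply Carathéodory's theorem to $V$ for each $(u,t)$, then to $T$ for each $u$, and then to $U$. Each time, preserve the conditional law of $S$ and the contributions to $F_1$ and $F_2$. This leaves $|\mathcal S|+2$ values per variable and retains the condition on the blind outputs.

For the converse, take a sequence of codes of rate $R$ with vanishing error, and set
$$U_i=(M,X_{i+1}^n),\qquad T_i=Z^{i-1},\qquad V_i=(X^{i-1},Y^{i-1}).$$
Expand $H(X^n|M)$ backwards and $H(Y^n,Z^n|X^n,M)$ forwards, and use subadditivity for the remaining outputs. This gives
$$nR\ge I(S^n;M)\ge H(S^n)-\sum_i\big[H(X_i|U_i)+H(S_i|X_i,U_i,T_i,V_i)\big].\tag{3}$$
By (2) and data processing, $nR$ is at least the total correlation of the leaf sequences given $M$, plus $I(X^n,Y^n;Z^n|M)$. The first of these is at least $\sum_iI(X_i^{(1)};\dots;X_i^{(m)}|U_i)$. For the second, telescoping $H(Z^i,X_{i+1}^n|M)$ gives the Csiszár–Körner identity [13] in the form
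$$H(Z^n|M)=\sum_i\big[H(Z_i|U_i,T_i)+I(X_i;T_i|U_i)\big].$$
Moreover, $H(Z^n|X^n,Y^n,M)\le\sum_iH(Z_i|X_i,Y_i,U_i,T_i,V_i)$.

Include a uniform time index in $U$. We obtain $R\ge F_2$ and, from (3), $R\ge F_1-o(1)$, for a law whose $S$-marginal tends to $q$. The blind outputs satisfy the required condition because they are generated independently from $M$. The cardinality bounds and compactness finish the converse.

For achievability, fix an admissible law and let $(X^n,U^n)$ be i.i.d. The conditional strong functional representation lemma of Li and El Gamal [14, Thm. 1] gives a finite $\Omega_1$, independent of $(X^n,U^n)$, and a function $T^n$ of $(X^n,U^n,\Omega_1)$ that has the required joint law and satisfies
$$H(T^n|U^n,\Omega_1)\le nI(X;T|U)+\log(nI(X;T|U)+1)+4.$$
Realize $V^n$ as a function of $(X^n,U^n,T^n)$ and a further independent variable $\Omega_2$. Generate the other outputs from $(X^n,U^n,T^n,V^n)$ through the corresponding memoryless channel.

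Put $\Lambda=(U^n,\Omega_1,\Omega_2)$. Since $(X^n,\Lambda)$ determines $(T^n,V^n)$, we have $I(S^n;\Lambda)=nF_1$.

Define $Q_\lambda$ as follows. The leaves and the outsiders sample independently from their marginals given $\lambda$. The hub samples from $P_{Y^n|X^n,\lambda}$, and the observers sample conditionally on $(X^n,Y^n,Z^n,\lambda)$. This law is local, and the divergence in Lemma 1 equals
$$nI(X^{(1)};\dots;X^{(m)}|U)+H(Z^n|\Lambda)-nH(Z|X,Y,U,T,V).$$
Since $H(Z^n|\Lambda)\le H(T^n|U^n,\Omega_1)+nH(Z|U,T)$, this is at most $nF_2+O(\log n)$. Apply Lemma 1 to $q^{\otimes n}$ and divide by $n$. ∎

## IV. All Other Access Structures

### A. Results

**Theorem 2.** *Fix an access structure $\mathcal V$ that is not a star structure, and a constant $c>0$. There is no algorithm that, given a rational p.m.f. $q$ on finite alphabets, always returns a number within $c$ of $R_{\rm opt}(\mathcal V,q)$.*

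In the forehead model, $h=t$ and $P_i$ sees every source except $W_i$. For $t\ge3$ this is not a star structure.

The upper bound of [5, Thm. 8] for this model is $\bar R(q)=\inf\max_{i\le t}r_i/i$. The infimum is over auxiliaries $\Theta_0,\dots,\Theta_t$ from which the outputs are generated independently, with $S^{(i)}$ not using $\Theta_i$. For $i<t$, $r_i$ is the largest dual total correlation of $i+1$ of the variables $\Theta_1,\dots,\Theta_t$, given $\Theta_0$ and the rest. Finally, $r_t=\tilde I(\Theta_1;\dots;\Theta_t|\Theta_0)+I(S;\Theta_0)$. Here the dual total correlation is
$$\tilde I(A_1;\dots;A_m|C)=H(A_1,\dots,A_m|C)-\sum_jH(A_j|C,(A_l)_{l\ne j}).$$
These auxiliaries have no cardinality bounds, so Theorem 2 alone does not show that $\bar R$ is loose.

**Theorem 3.** *For every $t\ge3$, $m\ge1$ and $c>0$, there is a target $q$ for the forehead model with $\bar R(q^{\otimes m})/m>c\,R_{\rm opt}(q)$.*

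The idea behind both theorems is as follows. Two processors output long strings, called names. One of them must also output hard functions, called checks, of both processors' names. Each distinct check costs communication, so it pays to reuse names across letters. The other outputs force the names to carry a prescribed amount of entropy, which limits the reuse. We show that an optimal pattern of reuse is a finite action of a free group that obeys prescribed local rules.

Outputs that quote the inputs of other letters appear in the parallel repetition examples of Feige and Verbitsky [15]. Letting additional parties output the inputs of a two-party task is Fritz's device [16] for embedding Bell scenarios in networks.

### B. Proofs

#### 1) Four obstructions

**Lemma 3.** *If $\mathcal V$ is not a star structure, its sharing complex induces one of the following:*

- *the forehead complex on three or more processors;*
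- *a path on four vertices;*
- *a cycle on four vertices;*
- *a path on three vertices together with two isolated vertices.*

*In the last three cases, the faces are the vertices and edges.*

*Proof.* Suppose that none occurs, and discard the blind processors. A minimal non-face of size at least three would induce a forehead complex. Hence the faces are the cliques of a graph. This graph has no induced path or cycle on four vertices, so by Wolk's theorem [17] every connected induced subgraph has a vertex adjacent to all its other vertices.

Take as observers the vertices adjacent to all others. The remaining graph is empty or disconnected. If its components are cliques, take them as the leaves.

Otherwise some component $C$ contains an induced three-vertex path. The remaining vertices outside $C$ then form a nonempty clique, by exclusion of the last obstruction. Take them as the outsiders, and take as the hub the vertices of $C$ adjacent to all the rest of $C$. What remains of $C$ is disconnected. If one of its components contained an induced three-vertex path, then a vertex of another component and an outsider would complete the last obstruction. So these components are cliques, and we take them as the leaves. ∎

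#### 2) The construction

A *test* consists of a set $\Sigma$ of $d$ generators, a ball $K$ of radius at least one about the identity $e$ of the free group on $\Sigma$, a family $\mathcal A$ of subsets of $K$, and a rational $\lambda\in(0,1)$.

In a right action of the free group on a finite nonempty set, a point $z$ *passes* if $\{w\in K:zw=z\}\in\mathcal A$. The test is *positive* if all points pass in some finite action. It is *negative* if at least a fraction $\lambda$ of the points fail in every finite action.

**Fact** ([11], combined with [12, Thm. 1.1]). *There is an algorithm that maps each Turing machine to a test that is positive if the machine halts and negative otherwise.*

In [11] a test is a distribution over finitely many challenges. To obtain our form, let $K$ contain all their words, and require all challenges of positive probability to be met.

Fix a test and put $k=|K|$. In the rest of this section and in Section V, the constants in $O(\cdot)$ are computable from the test. Enumerate $K$ as $w_1,\dots,w_k$ and set
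$$\ell_{w_j}=\big((k+1)^k+(k+1)^{j-1}\big)/L_0,$$
where the integer $L_0$ makes these numbers sum to one. For nonnegative integers $m_w$,
$$\textstyle\sum_wm_w\ell_w=1\quad\text{implies}\quad m_w=1\text{ for all }w.\tag{4}$$
Indeed, the hypothesis forces $\sum_wm_w\le k$, and one then compares digits in base $k+1$.

Let $\beta$ be a large integer, and put $L=L_0\beta^5$ and $\theta=\beta^2$. An $L$-bit string is divided into blocks indexed by $w\in K$, of lengths $\ell_wL$.

A random string $A$ is *light given $C$*, at a given outcome, if its value has conditional probability at most $2^{-\theta}$ given the value of $C$. Otherwise it is *heavy*. We also allow an erasure symbol $\perp$, which is never light. For an $r$-bit string that may be erased,
$$H(A|C)\le r\Pr[A\text{ light}]+\theta\Pr[A\text{ not light}]+2.\tag{5}$$

The *colors* are the elements of $[1:k^2]$. There are two sorts of *kinds* $\kappa$. A color $c$ is a kind with input length $L$ and output length $\beta_\kappa=\beta$. A triple $(s,c,c')$, with $s\in\Sigma$, is a kind with input length $2L$ and output length $\beta_\kappa=1$.

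**Lemma 4.** *For all large $\beta$ one can compute functions $g_\kappa(\cdot,\cdot)$, with these input and output lengths, that have the following property. Let $A_\kappa,B_\kappa$ be random inputs, possibly erased. Let $G_\kappa\in\{0,1\}^{\beta_\kappa}$ equal $g_\kappa(A_\kappa,B_\kappa)$ whenever neither input is erased. Then, for every random variable $C$,*
$$I\big((A_\kappa,G_\kappa)_\kappa;(B_\kappa)_\kappa\,\big|\,C\big)\ge\sum_\kappa\beta_\kappa\Pr[A_\kappa,B_\kappa\text{ both light given }C]-2^{2-\beta}.$$

The proof, in Appendix B, applies to any fixed set of kinds with input lengths $O(\beta^5)$ and total output length $O(\beta)$.

A *pattern* is a coloring $\tau$ of $K$ such that $\{w:\tau(w)=\tau(e)\}\in\mathcal A$. A *letter* consists of a pattern $\tau$ and of *names* $A_c,B_c\in\{0,1\}^L$ for $c\in\tau(K)$. It has the following *checks*:

- for each $c\in\tau(K)$, the color check $g_c(A_c,B_c)$;
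- for each $s\in\Sigma$ and $w$ with $w,ws\in K$, the edge check $g_{(s,c,c')}\big((A_c,A_{c'}),(B_c,B_{c'})\big)$, where $c=\tau(w)$ and $c'=\tau(ws)$.

From now on, $U$ consists of $\tau$, the names $A_c$ and all check values, and $V$ consists of $\tau$ and the names $B_c$. Let $X$ be the $L$-bit string whose block $w$ is block $w$ of $A_{\tau(w)}$. Define $Y$ in the same way from the $B_c$.

For a p.m.f. $p$ on patterns, let $\mu_p$ be the law of a letter with $\tau\sim p$ and independent uniform names. Under $\mu_p$, the pair $(X,Y)$ is uniform.

**Proposition 1.** *Let $\gamma=\lambda/(20k)$. There is a $\beta_0$, computable from the test, with the following property. If the test is negative and $\beta\ge\beta_0$, then every law on sequences of $n$ letters satisfies*
$$\Psi:=I(U^n;V^n)+\beta^{-2}\big(2nL-H(X^n,Y^n)\big)\ge(\beta+d+\gamma)n.$$

The proof is in Section V. Applying it to conditional laws shows that, for i.i.d. letters of law $\mu_p$ and any $\Lambda$,
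$$I(U^n;V^n|\Lambda)+\beta^{-2}I(X^n,Y^n;\Lambda)\ge(\beta+d+\gamma)n.\tag{6}$$

**Lemma 5.** *If the test is positive, there is a $p^*$ such that, for arbitrarily large $m$, there are an exchangeable sequence of $m$ letters and a random variable $\Pi$ with these properties.*

1. *Each letter has law $\mu_{p^*}$, and the empirical law converges in probability to $\mu_{p^*}$ as $m\to\infty$.*
2. *The pair $(X^m,Y^m)$ is uniform and independent of $\Pi$.*
3. *$V^m$ is a function of $(\Pi,Y^m)$. $U^m$ is a function of $(\Pi,X^m,G)$, where $G$ is a string of $m(\beta+d)$ bits determined by $(\Pi,X^m,Y^m)$.*

*Proof.* Take a finite action in which all points pass. Color its points so that distinct points in any one set $zK$ get distinct colors. Each point conflicts with fewer than $k^2$ others, so this can be done greedily.

Give each point independent uniform names $A(z),B(z)$. Form one letter for each $z$, in which $\tau(w)$ is the color of $zw$ and the names of that color are those of $zw$. Block $w$ of $A(z)$ appears exactly once among the $X$-strings, namely in the letter of $zw^{-1}$. So the $X$-strings are a rearrangement of the names $A(z)$, and the same holds for $Y$ and $B$. There is one distinct color check per point, and one distinct edge check per point and generator.

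Take many independent copies of this collection of letters, and apply a uniform random permutation $\Pi$. Let $p^*$ be the frequency of the patterns. ∎

Two exchangeable sequences can be coupled so that the fraction of differing letters is half the $\ell_1$ distance between their empirical laws. Hence, if $\|p-p^*\|_1<\delta$ and $m$ is large, the sequence in Lemma 5 can be coupled with $\mu_p^{\otimes m}$ as Lemma 2 requires.

#### 3) Proof of Theorem 2

By Lemma 3 it suffices to treat the four obstructions. A test with no patterns is not positive, so assume that patterns exist.

In each case we define a target $q_p$, rational when $p$ is rational, on an alphabet that does not depend on $p$. We also define an explicit continuous function $\rho(p)$. We prove the following two statements.

- **(N)** If the test is negative, then $R_{\rm opt}(q_p)\ge\rho(p)+\gamma/2$ for all $p$.
- **(P)** If the test is positive, the block target $q'$ built in the same way from the letters of Lemma 5 has $R_{\rm opt}(q')\le m\rho(p^*)+1$.

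These imply the theorem. By (P) and Lemma 2, we can compute a finite rational grid of p.m.f.s such that, if the test is positive, some grid point $p$ has $R_{\rm opt}(q_p)\le\rho(p)+\gamma/4$. An algorithm with error $c$, applied to a high tensor power of $q_p$, approximates $R_{\rm opt}(q_p)$ to within $\gamma/16$. Together with (N), this would decide the halting problem.

In proving (N), we couple the outputs of a code with ideal i.i.d. outputs that agree with them with probability tending to one. By Fano's inequality, this changes each information quantity below by $o(n)$.

*The forehead model.* Let $P_1$ output $U$, let $P_2$ output $V$, and let every other processor output $(X,Y)$, where the letter has law $\mu_p$. Put $\rho(p)=\beta+d$.

For (P), draw $\Pi$ from $W_3$, $X^m$ from $W_2$ and $Y^m$ from $W_1$, and let $P_1$ guess $G$ uniformly. The resulting local law $Q$ satisfies $q'\le2^{m(\beta+d)}Q$. Apply Lemma 1 with constant $\Lambda$.

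For (N), put $\Lambda=(M,W_3,\dots,W_t)$, and let $W_{-j}$ denote all sources except $W_j$. Independence gives $I(W_j;M,W_{-j})\le H(M)\le nR$. Hence
$$I(U^n;V^n|\Lambda)\le I(W_1;W_2|\Lambda)+o(n)\le nR+o(n).$$
For $j\ge3$, processor $P_j$ produces $(X^n,Y^n)$ from $(M,W_{-j})$. Therefore $I(X^n,Y^n;W_j|M,W_3,\dots,W_{j-1})\le nR+o(n)$, and
$$I(X^n,Y^n;\Lambda)\le(t-1)nR+o(n).$$
Now (6) gives $R\,(1+(t-1)\beta^{-2})\ge\beta+d+\gamma$. This implies (N) once $\beta$ is large in terms of $t$, $d$ and $\gamma$.

*The path and the cycle on four vertices.* Let consecutive processors output $X$, $U$, $V$, $Y$, and again put $\rho(p)=\beta+d$. The law $Q$ above is local on the path, which gives (P) in both cases. Merging the first and last processors turns any code into a code for the three-processor forehead target. This gives (N).

*A three-vertex path with two isolated vertices.* Let $P_1,P_2,P_4,P_5$ have separate sources, and let $P_3$ see the sources of $P_1$ and $P_2$. Choose an integer $r\ge2L+\beta+d$ that is also at least the logarithm of the number of letters. Let $N$ and $J$ be uniform strings of $2L$ and $r$ bits, independent of each other and of the letter. The five outputs are
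$$N,\qquad N\oplus(X,Y),\qquad(U,V,J),\qquad(U,J),\qquad V.$$
Put $\rho(p)=\frac12\big(H_{\mu_p}(U,V)+r+\beta+d\big)$.

For (P), split the $mr$ bits of $J^m$ into strings $J'$ and $J''$, and take $\Lambda=(\Pi,J'')$. Then
$$I(S^m;\Lambda)\le m\big(H_{\mu_{p^*}}(U,V)-2L\big)+|J''|.$$
Define a local law given $\Lambda$ as follows. Processors $P_1$ and $P_2$ output independent uniform strings. Processor $P_3$ takes their sum as $(X^m,Y^m)$, draws $J'$, and computes its output. Processor $P_4$ guesses $(X^m,J',G)$, and $P_5$ guesses $Y^m$. The divergence in Lemma 1 is at most the number of guessed bits, which is $m(2L+\beta+d)+|J'|$.

The two bounds sum to $2m\rho(p^*)$. By the choice of $r$, the split can be chosen so that they differ by at most one. This proves (P).

For (N), write $O=(X^n,Y^n)$ and $S'=(U^n,V^n,J^n)$. By (2), data processing, and the bound $H(M)\ge I(S',N^n;M)$,
$$nR+o(n)\ge I(N^n;N^n\oplus O|M)+H(U^n,J^n|M)+H(V^n|M),$$
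$$nR\ge I(S';M)+I(N^n;M|S').$$
In the first line, the last two terms sum to at least $H(S'|M)+I(U^n;V^n|M)$. The first term is at least
$$H(N^n|M,S')-H(O|M)=I(O;M)-I(N^n;M|S').$$
Adding the two lines and using (6),
$$2nR+o(n)\ge H(S')+I(U^n;V^n|M)+I(O;M)\ge n(2\rho(p)+\gamma).$$
This proves (N). ∎

#### 4) Proof of Theorem 3

Take an integer $k>2mc$. Let $A,B$ be independent uniform names, each made of $k$ blocks of $\beta^5$ bits. Let $g$ be a single $\beta$-bit function as in Lemma 4. Let $\tau$ be independent and uniform on $[1:k]$, and let $X$ and $Y$ be block $\tau$ of $A$ and of $B$. Processor $P_1$ outputs $(\tau,A,g(A,B))$, processor $P_2$ outputs $(\tau,B)$, and all others output $(X,Y)$.

Any $k$ letters with $\tau=1,\dots,k$ can share one pair of names. Thus the conclusions of Lemma 5 hold with $\beta/k$ bits of $G$ per letter. The proof of (P) and Lemma 2 give $R_{\rm opt}(q)\le\beta/k$.

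Suppose that auxiliaries for $q^{\otimes m}$ have $\max_ir_i/i\le\beta/2$, and put $\Lambda=(\Theta_0,\Theta_3,\dots,\Theta_t)$. For the first letter,
$$I(A,g(A,B);B|\Lambda)\le I(\Theta_1;\Theta_2|\Lambda)\le r_1\le\beta/2.$$
Each $I(\Theta_j;(\Theta_l)_{l\ne0,j}|\Theta_0)$ is at most $\tilde I(\Theta_1;\dots;\Theta_t|\Theta_0)$. For $j\ge3$, the pair $(X,Y)$ is generated without using $\Theta_j$. The chain rule therefore gives $I(X,Y;\Lambda)\le(t-2)r_t\le t^2\beta$.

By (5), both $X$ and $Y$ are light given $\Lambda$ with probability $1-O(t^2\beta^{-4})$, and then so are $A$ and $B$. For large $\beta$, Lemma 4 contradicts the last display. Hence $\bar R(q^{\otimes m})/m\ge\beta/(2m)>c\beta/k$. ∎

## V. Proof of Proposition 1

We assume that some law has $\Psi<(\beta+d+\gamma)n$, and construct a finite action in which less than a fraction $\lambda$ of the points fail. The color checks will force the names into classes of copies. The edge checks will then force these classes to carry an action.

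In this section $U,V,X,Y$ denote whole sequences, $\Delta=2nL-H(X,Y)$, and $h=H/L$. We write $x\lesssim y$ if $x\le y+O(\beta^{-c}n)$ for an absolute constant $c>0$, and $x\approx y$ if this holds in both directions. For sets, $E\approx E'$ means $|E\triangle E'|\approx0$. All estimates are uniform in $n$ and in the sets involved, and their constants are computable. This makes $\beta_0$ computable.

### A. Slots

Let $F$ be a function of $(U,V)$, and let $\Psi_F$ be the value of $\Psi$ for the conditional law given $F$. Since $I(U;V|F)=I(U;V)-H(F)+H(F|U)+H(F|V)$,
$$\mathbb E\Psi_F\le\Psi+H(F|U)+H(F|V)-(1-\beta^{-2})H(F).\tag{7}$$
The patterns are functions of $U$ and also of $V$. By (7), we may assume that they are fixed, say $\tau_1,\dots,\tau_n$.

A *slot* is a pair $a=(i,c)$ with $c\in\tau_i(K)$. It has color $c$, names $A_a,B_a$, and the set of *ports* $\tau_i^{-1}(c)$. Let $X_a$ and $Y_a$ consist of the blocks of $A_a$ and $B_a$ at these ports, and let $\ell(a)L$ be their length. Let $V_a=B_a$, and let $U_a$ be $A_a$ together with the value of its color check.

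We extend $\ell$ additively to sets of slots, and write $V_E=(V_a)_{a\in E}$, and similarly for $U,X,Y$. The set $\mathcal N$ of all slots has $|\mathcal N|\le kn$ and $\ell(\mathcal N)=n$.

**Lemma 6.** *For any law with these patterns, put $\varepsilon=n/\beta+\Psi/\beta^2$. There are numbers $e_a\ge\beta^{-2}$ with $\sum_ae_a=O(\varepsilon)$ such that, for every slot $a$ and every function $C$ of $V$,*
$$\beta\Pr[X_a\text{ heavy given }C]\le e_a,\tag{8}$$
$$I(U_a;V_a|C)\ge\beta\Pr[V_a\text{ light given }C]-e_a\ge\beta h(V_a|C)-2e_a.\tag{9}$$
*For every set $E$ of slots,*
$$I(U_E;V_E|C)\ge\beta h(V_E|C)-O(\varepsilon).\tag{10}$$
*Inequality (10) also holds with $U$ and $V$ exchanged, when $C$ is a function of $U$.*

*Proof.* We have $H(X|V)\ge nL-\Delta-I(U;V)\ge nL-\beta^2\Psi$. So the nonnegative numbers $\delta_a=\ell(a)L-H(X_a|V)$ sum to at most $\beta^2\Psi$. By (5), $X_a$ is heavy given $C$ with probability $O((\delta_a+1)/L)$, which gives (8).

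If $X_a$ is light, so is $A_a$. Hence Lemma 4 and (5) give (9), and the chain rule gives (10). The symmetric argument is the same, because the check value adds only $\beta$ bits to each $U_a$. ∎

Suppose that $\Psi=O(\beta n)$, so that $\varepsilon=O(n/\beta)$. The error in (10) is affine in $\Psi$. By (7), we may therefore apply (10) conditionally on any function of $(U,V)$ of entropy $O(n)$.

Also, if a random variable $F$ with $H(F)=O(n)$ determines a set $E$ of slots, then
$$h(X_E|V,F),\ h(Y_E|U,F)\ \ge\ \mathbb E\ell(E)-O(n/\beta^2).\tag{11}$$
This holds because $H(X|V,F)\ge nL-\beta^2\Psi-H(F)$, while the slots outside $E$ contribute at most $L\,\mathbb E\ell(\mathcal N\setminus E)$.

Taking $E=\mathcal N$ in (10) and (11) shows that every law has $\Psi\ge\beta n-O(n/\beta)$.

### B. Choosing an extremal law

Order the slots, and let $\mathcal B$ be the random set of slots $a$ for which $V_a$ is light given the names $V_b$ of the earlier slots. Summing (9) gives $\mathbb E|\mathcal B|\le n+O(n/\beta)$.

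Once $\mathcal B$ is fixed, each value of $V_{\mathcal B}$ is compatible with at most $2^{\theta kn}$ values of $V$, since each other slot has fewer than $2^\theta$ heavy values. So every law supported on the event that $\mathcal B$ takes a given value satisfies
$$nL-\Delta\le H(V)\le H(V_{\mathcal B})+\theta kn\le|\mathcal B|L+\theta kn.\tag{12}$$

Apply (12) to the conditional laws given $\mathcal B$. The variable $|\mathcal B|-n+(\Delta_{\mathcal B}+\theta kn)/L$ is nonnegative and has mean $O(n/\beta)$. Hence $|\mathcal B|\le n+n/\sqrt\beta$ with probability $1-O(\beta^{-1/2})$.

Since $\mathcal B$ is a function of $V$, (7) gives $\mathbb E\Psi_{\mathcal B}\le(\beta+d+\gamma)n+O(n/\beta^2)$. Also, $\Psi_{\mathcal B}\ge\beta n-O(n/\beta)$ always. By Markov's inequality, $\Psi_{\mathcal B}\le(\beta+d+2\gamma)n$ with probability at least a positive constant.

Fix a value of $\mathcal B$ with both properties. *From now on, work with a law that minimizes $\Psi$ among all laws supported on this event.* By (12),
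$$\Psi\le(\beta+d+2\gamma)n,\qquad|\mathcal B|\approx n,\qquad h(V_T)\approx|T|\ \text{ for all }T\subseteq\mathcal B.\tag{13}$$
By minimality and (7), every function $F$ of $(U,V)$ satisfies
$$H(F)\le2H(F|U)+2H(F|V).\tag{14}$$

### C. The slots determined by a part of $\mathcal B$

**Lemma 7.** *For every $T\subseteq\mathcal B$ there is a nonrandom set $D(T)\subseteq\mathcal N$ with $h(V_{D(T)}|V_T)\approx0$ and $\ell(D(T))\approx|T|$.*

*Proof.* Going through the slots in order, let $F_a=1$ if $V_a$ is light given $(V_T,U,F_{<a})$, and let $F_a=0$ otherwise. The random set $D=\{a:F_a=0\}$ contains $T$. Since $H(V_D|V_T,U,D)\le\theta kn$, we have $H(V_D|V_T,D)\le\theta kn+I(U;V)+kn$. Thus
$$h(V_D|V_T,D)\approx0.\tag{15}$$

*Step 1: $D$ is large.* Let $\tilde U_a,\tilde V_a$ equal $U_a,V_a$ if $F_a=1$, and be erased otherwise. Put $C_a=(V_T,\tilde U_{\le a})$. Then $C_{a-1}$ is a function of $(V_T,U,F_{<a})$, so every unerased value of $\tilde V_a$ is light given $C_{a-1}$. Lemma 4 and (5) give
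$$I(\tilde U_a;\tilde V_a|C_{a-1})\ge\beta h(\tilde U_a|C_{a-1})-O(1).$$
Conditioning on the bit $F_a$ changes a mutual information by at most one. Given $F_a$, the variables $\tilde U_a$ and $\tilde V_a$ are functions of $U$ and $V$, respectively. Therefore
$$I(U;V|C_{a-1})\ge I(U;V|C_a)+I(\tilde U_a;\tilde V_a|C_{a-1})-2.$$
Summing over $a$ and using (11),
$$I(U;V|V_T)\ge\beta h(U_{\mathcal N\setminus D},D|V_T)-O(n)\ge\beta\big(n-\mathbb E\ell(D)\big)-O(n).$$
By (10), $I(U;V_T)\ge\beta h(V_T)-O(n)$. These two mutual informations sum to $I(U;V)\le\beta n+O(n)$. Hence
$$\mathbb E\ell(D)\gtrsim|T|.\tag{16}$$

*Step 2: $U_T$ nearly determines $U_D$.* The chain rule gives
$$I(U;V|D)\ge I(U_T;V_T|D)+I(U_D;V_D|U_T,D)+I(U;V|V_D,D).$$
Divide by $\beta$ and apply (10) to each term, using its symmetric form for the middle one:
$$n\gtrsim h(V_T|D)+h(U_D|U_T,D)+h(V|V_D,D).$$
By (15) and (11), the first and last terms sum to $h(V|D)-h(V_D|V_T,D)\gtrsim n$. Hence
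$$h(U_D|U_T,D)\approx0.\tag{17}$$

*Step 3: $D$ is nearly constant.* Let $D'$, with indicators $F'_a$, be a conditionally independent copy of $D$ given $U$. By (11) and (17),
$$\mathbb E\ell(D\cup D')\lesssim h(U_{D\cup D'}|D,D')\lesssim h(U_T)\lesssim|T|.$$
Together with (16) and $\ell(a)\ge1/L_0$, this gives $\mathbb E|D\triangle D'|\approx0$. Now
$$H(F_a|U)\le h_2(\Pr[F_a\ne F_a'])\le2\sqrt{\Pr[F_a\ne F_a']},$$
so $\sum_aH(F_a|U)\approx0$ by the Cauchy–Schwarz inequality. The same argument with $V$ and (15) gives $\sum_aH(F_a|V)\approx0$.

By (14), $\sum_aH(F_a)\approx0$. Let $D(T)=\{a:\Pr[a\in D]\ge1/2\}$. Then $\mathbb E|D\triangle D(T)|\approx0$. So (15) gives $h(V_{D(T)}|V_T)\approx0$, and (16) gives $\ell(D(T))\gtrsim|T|$. Finally, $\ell(D(T))\lesssim h(V_{D(T)})\lesssim|T|$ by (11). ∎

### D. Classes of copies

**Lemma 8.** *There is a map $\sigma:\mathcal N\to\mathcal B$, equal to the identity on $\mathcal B$, such that $h(V_{\sigma^{-1}(T)})\lesssim|T|$ for every $T\subseteq\mathcal B$.*

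*Proof.* Let $T,T'$ be disjoint. By (13), $I(V_T;V_{T'})/L\approx0$. The names in $D(T)\cap D(T')$ are nearly determined by each of $V_T$ and $V_{T'}$. Hence $h(V_{D(T)\cap D(T')})\approx0$, and (11) gives $D(T)\cap D(T')\approx\emptyset$.

Similarly, the set $E=D(T)\cup D(T')\cup D(T\cup T')$ has $\ell(E)\lesssim h(V_E)\lesssim|T|+|T'|$. Comparing values of $\ell$ gives $D(T\cup T')\approx D(T)\cup D(T')$. For arbitrary $T,T'$, splitting into disjoint parts now gives
$$D(T\triangle T')\approx D(T)\triangle D(T'),\quad D(T\cap T')\approx D(T)\cap D(T'),\quad D(\mathcal B)\approx\mathcal N.\tag{18}$$

We use the linearity test [18], [19]: a function $f:\mathbb F_2^m\to\mathbb F_2$ differs from some linear function on at most a fraction $\Pr[f(x)+f(y)\ne f(x+y)]$ of its inputs. Apply it to each function $T\mapsto\mathbf 1[a\in D(T)]$. This gives sets $S_a\subseteq\mathcal B$ such that
$$D^*(T)=\{a:|S_a\cap T|\text{ is odd}\}$$
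satisfies $\mathbb E|D(T)\triangle D^*(T)|\approx0$ for uniform $T$. A fixed $T$ is the symmetric difference of two sets that are each uniform. So (18) gives $D(T)\approx D^*(T)$ for *every* $T$, and $D^*$ also satisfies (18).

Since $D^*(\mathcal B)\approx\mathcal N$, the number of slots with $S_a=\emptyset$ is $\approx0$. If $|S_a|\ge2$, then
$$\sum_{j\in S_a}x_jy_j+\Big(\sum_{j\in S_a}x_j\Big)\Big(\sum_{j\in S_a}y_j\Big)$$
is a nonzero bilinear form over $\mathbb F_2$. It equals one on at least a quarter of its inputs. By the intersection property in (18), the number of these slots is also $\approx0$.

Let $\sigma(a)$ be the element of $S_a$ when $|S_a|=1$, and arbitrary otherwise. Then $\sigma^{-1}(T)\approx D(T)$, so $h(V_{\sigma^{-1}(T)}|V_T)\approx0$ for all $T$. This remains true after resetting $\sigma(j)=j$ on $\mathcal B$. ∎

Call $E_j=\sigma^{-1}(j)$ the *class* of $j$, and call it *complete* if $\ell(E_j)=1$. By (4), each port occurs exactly once in a complete class. In particular, such a class has at most $k$ slots.

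Apply Lemma 8 and (11) to $T=\{j:\ell(E_j)>1\}$. Since $\ell(\mathcal N)=n\approx|\mathcal B|$, we obtain $\sum_j|\ell(E_j)-1|\approx0$. Each $\ell(E_j)$ is a multiple of $1/L_0$. So the number of incomplete classes, and the number of slots in them, are both $\approx0$.

Order the classes uniformly at random, and list the slots class by class, with $j$ first in $E_j$. For a fixed order, let $C_j$ consist of the names $V_a$ in the classes before $E_j$. For complete $E_j$, put
$$f_j=\sum_{a\in E_j}\big(\Pr[X_a\text{ heavy given }C_j]+\Pr[Y_a\text{ heavy given }C_j]\big)+\sum_{a\in E_j\setminus\{j\}}\Pr[V_a\text{ light given }V_{<a}].$$
Put $f_j=0$ for incomplete classes. From here on, $\mathbb E$ averages over the order.

**Lemma 9.** $\mathbb E\sum_jf_j\approx0$.

*Proof.* For $T\subseteq\mathcal B$, let $C=V_{\sigma^{-1}(T)}$. Lemma 8, (11) and (13) give
$$h(V_{\mathcal B\setminus T}|C)\gtrsim|\mathcal B\setminus T|,\qquad h(Y_{\sigma^{-1}(\mathcal B\setminus T)}|C)\gtrsim n-|T|\gtrsim\ell(\sigma^{-1}(\mathcal B\setminus T)).$$
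By subadditivity, the nonnegative *defects*
$$1-h(V_j|C)+\sum_{a\in E_j}\big(\ell(a)-h(Y_a|C)\big),\qquad j\notin T,$$
sum to at most $\delta n$, where $\delta=O(\beta^{-c})$. A complete class has defect at most 2.

Given the classes already listed, the next one is uniform among those that remain. So the expected total defect of the complete classes, each measured given its own $C_j$, is at most
$$\sum_{r=1}^{|\mathcal B|}\min\{2,\delta n/r\}=O(\sqrt\delta\,n).$$
By (5), this bounds the $Y$-terms in $f_j$, and it also gives $\mathbb E\sum_{j\in\mathcal B}\Pr[V_j\text{ light given }C_j]\gtrsim n$.

On the other hand, summing (9) gives $\sum_{a\in\mathcal N}\Pr[V_a\text{ light given }V_{<a}]\lesssim n$. This bounds the $V$-terms. The $X$-terms are bounded by (8). ∎

### E. Counting checks

Fix the order. For each class we select some checks in addition to the color check of $j$, and define a number $x_j=O(1)$.

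- If $E_j$ is incomplete, select nothing and put $x_j=0$.
- If $E_j$ is complete and contains a slot whose color differs from that of $j$, select the color check of one such slot. Put $x_j=d+1$, which is at most $\beta$.
- If $E_j$ is complete and has one color, consider the edge checks with one slot in $E_j$ and the other in $E_j$ or an earlier class. Select one check of each kind that occurs, and let $x_j$ be their number.

Let $\Xi_j$ be the list of the names $V_a$, $a\in E_j$, stopped just before the first $a\ne j$ for which $V_a$ is light given $V_{<a}$. Then
$$H(\Xi_j|C_j,V_j)\le(\theta+1)|E_j|.\tag{19}$$

Apply Lemma 4, given $C_j$, to the color check of $j$ and the selected checks. Their kinds are distinct. Erase the $B$-inputs of the selected checks unless $\Xi_j$ lists the whole class. Then all $B$-inputs are functions of $(C_j,\Xi_j)$.

The two inputs of a selected check contain $X_a$ and $Y_a$ for some $a\in E_j$. So they are both light with probability at least $1-f_j$. With (8), (5) and (19), we obtain
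$$I(U;\Xi_j|C_j)\ge\beta h(\Xi_j|C_j)+x_j(1-f_j)-O\Big(\sum_{a\in E_j}e_a\Big).$$
By (9),
$$I(U;V_{E_j}|C_j,\Xi_j)\ge\beta h(V_{E_j}|C_j,\Xi_j)-2\sum_{a\in E_j}e_a.$$
Adding these two bounds over all classes gives
$$I(U;V)\ge\beta h(V)+\sum_jx_j(1-f_j)-O(n/\beta).$$
Here $\beta h(V)\ge\beta n-O(n/\beta)$ by (11). Lemma 9 and (13) therefore give
$$\mathbb E\sum_jx_j\lesssim(d+2\gamma)n.\tag{20}$$

### F. Extracting an action

Put $\pi_w(i)=\sigma(i,\tau_i(w))$. For $s\in\Sigma$, let $\Gamma_s$ be the directed graph on $\mathcal B$ with the arcs $(\pi_w(i),\pi_{ws}(i))$, for all letters $i$ and all $w$ with $w,ws\in K$. Call $j$ *regular* if $E_j$ is complete and has one color, and $j$ has exactly one out-neighbor and one in-neighbor in every $\Gamma_s$.

Let $E_j$ be complete with one color $c$. It contains the ports $e$ and $s$, so $j$ has an outgoing and an incoming arc in $\Gamma_s$.

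Suppose that the checks of kind $(s,c,c')$, with $c'\ne c$, lead from $E_j$ to $r\ge1$ distinct classes. All these classes differ from $E_j$. The kind is selected unless $E_j$ precedes all of them, so it is selected with probability $r/(r+1)$. The same holds for the incoming kinds $(s,c',c)$. A check of kind $(s,c,c)$ is a loop. If this kind occurs, it is always selected, and we count it as one half in each direction.

Thus each generator and direction contributes at least $1/2$ to $\mathbb Ex_j$. It contributes at least $2/3$ if $j$ has two or more neighbors in that direction. So every complete class has $\mathbb Ex_j\ge d$, and every complete class that is not regular has $\mathbb Ex_j\ge d+1/6$.

By (20), the number of complete classes that are not regular is $\lesssim12\gamma n$. Call a letter *good* if all its slots lie in regular classes. The number of good letters is $\gtrsim(1-12k\gamma)n$.

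The arcs of $\Gamma_s$ between regular vertices form a partial injection. Extend it to a permutation of $\mathcal B$. These permutations define a right action of the free group.

Let $i$ be good and put $z=\pi_e(i)$. Induction on the length of $w$ gives $zw=\pi_w(i)$ for all $w\in K$. Regular classes have one color, so $zw=z$ holds exactly when $\tau_i(w)=\tau_i(e)$. Since $\tau_i$ is a pattern, $z$ passes. Distinct good letters give distinct points $z$, because the port $e$ occurs only once in a complete class.

Finally, $|\mathcal B|\approx n$ and $12k\gamma=3\lambda/5$. For large $\beta$, less than a fraction $\lambda$ of the points fail, so the test is not negative. ∎

## VI. Conclusion

With sources of unlimited rate, the optimal broadcast rate is computable exactly for star structures, and for these it has a single-letter formula. Every other structure contains one of four obstructions, the smallest being the forehead model with three processors. In that model, reusing names across many letters can improve on any fixed multi-letter extension of the bound in [5] by an arbitrarily large factor.

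Theorem 2 fixes the access structure but lets the output alphabets grow. We do not know whether the forehead rate is computable for binary outputs, or whether it can be approximated within a constant multiplicative factor.

## Appendix A: Proofs of Lemmas 1 and 2

*Proof of Lemma 1.* We combine soft covering [2], [3] with rejection sampling, as used in [4]. Let $D$ be the divergence term, which we may assume finite. Let $R$ exceed the stated maximum by $2\delta$.

Draw $2^{nR}$ codewords $\lambda^n(m)$ i.i.d. from $P_\Lambda$. Let $P_m$ and $Q_m$ be the product laws obtained from $P_{S^\circ|\Lambda}$ and $Q_\Lambda$ along codeword $m$. By soft covering and the law of large numbers, there are codebooks with two properties:

- The average over $m$ of $P^{\otimes n}_{S|\Lambda}(\cdot|\lambda^n(m))$ approaches $q^{\otimes n}$ in total variation.
- The average of $\epsilon_m=P_m\{P_m/Q_m>2^{n(D+\delta)}\}$ tends to zero.

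For each $m$, separate parts of the sources determine a candidate output with law $Q_m$. The coordinator knows all candidates. It accepts candidate $m$ with probability $2^{-n(D+\delta)}P_m/Q_m$ if this number is at most one, and rejects it otherwise. It then accepts a rejected candidate with the probability, depending only on $m$, that makes the overall acceptance probability exactly $2^{-n(D+\delta)}$.

With probability tending to one, some candidate is accepted. The coordinator broadcasts a uniformly chosen accepted index $M$. By symmetry $M$ is uniform, and given $M=m$ the candidate's law is within $\epsilon_m$ of $P_m$. The blind processors generate their outputs from $\lambda^n(M)$, and the others output their parts of the candidate. The total error tends to zero. ∎

*Proof of Lemma 2.* Run a code for $n$ copies of $q'$. The coordinator knows all outputs and passes each block through the conditional law of the coupling. The result approaches $q^{\otimes mn}$ in total variation. For any $\delta'\in(\delta,1/2)$, with probability tending to one it differs from the original outputs in at most $\delta'mn$ positions. The coordinator broadcasts these positions and their new values, using at most $mn(h_2(\delta')+\delta'\log|\mathcal S|)+O(1)$ bits. Let $\delta'\downarrow\delta$. ∎

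## Appendix B: Proof of Lemma 4

We adapt the random construction of two-source extractors of Chor and Goldreich [20]. Put $b=\sum_\kappa\beta_\kappa=O(\beta)$ and $\eta=2^{-b-\beta}$. For a nonzero $\xi=(\xi_\kappa)\in\mathbb F_2^b$ and tuples of inputs $x,y$, let
$$\chi_\xi(x,y)=(-1)^{\sum_\kappa\xi_\kappa\cdot g_\kappa(x_\kappa,y_\kappa)}.$$
Fix a kind $\kappa(\xi)$ with $\xi_{\kappa(\xi)}\ne0$. Call a set of tuples *admissible* if it has at most $2^\theta$ elements and their $\kappa(\xi)$-coordinates are distinct. We require
$$\Big|\sum_{x\in E,\ y\in E'}\chi_\xi(x,y)\Big|\le\eta2^{2\theta}\tag{21}$$
for all $\xi\ne0$ and all admissible $E,E'$.

For uniformly random $g_\kappa$, the summands are independent signs. By Hoeffding's inequality, one such condition fails with probability at most $2\exp(-\eta^22^{2\theta}/2)$. There are $\exp(O(\beta^5)2^\theta)$ conditions, and $\eta^22^\theta=2^{\beta^2-O(\beta)}$. So for large $\beta$ suitable functions exist, and exhaustive search finds them.

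Consider a subprobability measure on tuples whose $\kappa(\xi)$-marginal has all atoms at most $2^{-\theta}$. It is a convex combination of the measures $2^{-\theta}\mathbf 1_E$ with $E$ admissible. By (21), the integral of $\chi_\xi$ against a product of two such measures is at most $\eta$ in absolute value.

Now condition on a value of $C$, and define the nonnegative function
$$\Phi(x,z,y)=\prod_\kappa\Big(1+\mathbf 1[x_\kappa\text{ light}]\,\mathbf 1[y_\kappa\text{ light}]\sum_{\xi_\kappa\ne0}(-1)^{\xi_\kappa\cdot(z_\kappa+g_\kappa(x_\kappa,y_\kappa))}\Big).$$
Under the joint law of $(A,G,B)$, $\log\Phi$ equals the sum of $\beta_\kappa$ over the kinds whose two inputs are light.

Under the product of the laws of $(A,G)$ and $B$, expand $\Phi$ as a sum over $\xi$. For each $\xi\ne0$, split the law of $(A,G)$ according to the value of $\xi\cdot G$. The lightness indicators leave subprobability measures of the type just considered, so this term contributes at most $2\eta$. Hence $\Phi$ has mean at most $1+2^{1-\beta}$ under the product law.

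The inequality $D(P\|Q)\ge\mathbb E_P\log\Phi-\log\mathbb E_Q\Phi$, averaged over $C$, proves the lemma. ∎
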